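\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\ex}{ex}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf The Tur\'an number of powers of long paths}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\ \
Let $P_k^p$ be the $p$-th power of the path on $k$ vertices. Xiao, Katona, Xiao and Zamora found the Tur\'an numbers of $P_5^2$ and $P_6^2$ and conjectured an upper bound on $\ex(n,P_k^2)$. Yuan determined $\ex(n,P_k^p)$ when $k$ and $p$ are fixed and $n$ is sufficiently large. We determine the exact value of $\ex(n,P_k^p)$ and all extremal graphs for every $k>p$ and every $n\ge Ck$, where $C$ depends only on $p$. This range is best possible up to the value of $C$. In particular, the conjecture holds for $n\ge Ck$ with an absolute constant $C$. We also show that it fails for $k\le n\le 1.09k$ when $k$ is large.

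\noindent{\bf Keywords}\ \ Tur\'an number, Extremal graphs, Power of a path.

\section{Introduction}

Our graphs are finite and simple. For a graph $G$ we write $e(G)$ for its number of edges, $\delta(G)$ for its minimum degree, and $\Gamma(v)$ and $d(v)$ for the neighborhood and the degree of a vertex $v$. The subgraph induced by a set $W$ is $G[W]$, and $e(W)=e(G[W])$. The join of $G$ and $H$ is $G+H$. The $r$-partite Tur\'an graph on $n$ vertices is $T_r(n)$, and it has $t_r(n)$ edges. The length of a path is its number of edges.

The $p$-th power $P_k^p$ of the path $P_k=v_1\dots v_k$ has the edges $v_iv_j$ with $1\le j-i\le p$. We study $\ex(n,P_k^p)$, the largest size of an $n$-vertex graph with no copy of $P_k^p$. For $p=1$ the answer is known for all $n$.

\begin{theorem}[\textbf{Erd\H os and Gallai} \cite{EG}, \textbf{Faudree and Schelp} \cite{FS}, \textbf{Kopylov} \cite{K}]\label{path}
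For $\ell\ge2$ we have $\ex(n,P_\ell)\le(\ell-2)n/2$. More precisely, if $r$ is the remainder of $n$ modulo $\ell-1$, then
\[
\ex(n,P_\ell)=\frac{(\ell-2)n}{2}-\frac{r(\ell-1-r)}{2}.
\]
\end{theorem}

For $p=2$, the cases $k=3$ and $k=4$ are theorems of Mantel \cite{MAN} and Dirac \cite{DIR}. The next two cases were settled in \cite{XKXZ}, together with the extremal graphs, and they led to a general conjecture.

\begin{theorem}[\textbf{Xiao, Katona, Xiao and Zamora} \cite{XKXZ}]
For $n\ge5$ we have $\ex(n,P_5^2)=\lfloor(n^2+n)/4\rfloor$. For $n\ge6$,
\[
\ex(n,P_6^2)=\left\lfloor\frac{n^2}{4}\right\rfloor+
\begin{cases}
\lfloor (n-1)/2\rfloor,& n\equiv1,2,3\pmod 6,\\
\lceil n/2\rceil,&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{conjecture}[\cite{XKXZ}]\label{conj}
$\ex(n,P_k^2)\le\max_i\left\{\frac i2\left(\lfloor 2k/3\rfloor-2\right)+i(n-i)\right\}$.
\end{conjecture}

\begin{definition}
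For $p\ge2$ and $k\ge p+1$ put
\[
\ell=\left\lfloor\frac{k}{p+1}\right\rfloor+\left\lfloor\frac{k+1}{p+1}\right\rfloor,\qquad
f(n)=\max_{0\le i\le n}\bigl\{\ex(i,P_\ell)+i(n-i)+t_{p-1}(n-i)\bigr\}.
\]
Let $\mathcal E_n$ be the family of graphs $H+T_{p-1}(n-i)$, where $i$ attains this maximum and $H$ is an extremal graph for $P_\ell$ on $i$ vertices.
\end{definition}

For $p=2$ we have $\ell=\lfloor2k/3\rfloor$. The possible graphs $H$ are listed in \cite{FS}. The strongest general result known to us is the following.

\begin{theorem}[\textbf{Yuan} \cite{Y}]\label{yuan}
For $p\ge2$ and $k\ge p+1$ there is an $n_0(k,p)$ such that, for $n\ge n_0(k,p)$, we have $\ex(n,P_k^p)=f(n)$ and the extremal graphs are the members of $\mathcal E_n$.
\end{theorem}

Yuan's proof rests on a structure theorem of Simonovits \cite{S74} for a fixed forbidden graph, and it gives no estimate of $n_0(k,p)$. Yuan observed that the formula fails for $n=k$ when $k$ is large, and asked for the remaining values of $n$. The case $n=k$, $p=2$ is treated by Pi, Sun and Yuan \cite{PSY}. The minimum degree that forces a squared path of length linear in $n$ was found by Allen, B\"ottcher and Hladk\'y \cite{ABH}.

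We show that $n_0$ can be taken linear in $k$, so the forbidden graph may have a positive fraction of the order of the host graph.

\begin{theorem}\label{main}
For every $p\ge2$ there is a constant $C=C(p)$ such that $\ex(n,P_k^p)=f(n)$ for all $k\ge p+1$ and all $n\ge Ck$.
\end{theorem}

\begin{theorem}\label{emain}
The constant in Theorem \ref{main} can be chosen so that, for all $k\ge p+1$ and all $n\ge Ck$, the extremal graphs for $P_k^p$ are exactly the members of $\mathcal E_n$.
\end{theorem}

One consequence needs no relation between $n$ and $k$.

\begin{corollary}\label{cor}
For all $n$ and all $k\ge p+1$,
\[
\ex(n,P_k^p)=\Bigl(1-\frac1p\Bigr)\frac{n^2}{2}+\frac{(\ell-2)n}{2p}+O(k^2),
\]
where the implied constant depends only on $p$.
\end{corollary}

The graph $K_{k-1}$ shows that a bound linear in $k$ is needed in Theorem \ref{main}. By Theorems \ref{path} and \ref{main}, Conjecture \ref{conj} holds for all $n\ge C(2)k$. It does not hold as soon as $n$ is slightly larger than $k$.

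\begin{proposition}\label{small}
If $1\le n-k+1<k/2$, then $\ex(n,P_k^2)\ge\binom{k-1}{2}+(n-k+1)^2$. Consequently, for large $k$, Conjecture \ref{conj} fails for every $n$ with $k\le n\le1.09k$.
\end{proposition}

The proof of Theorems \ref{main} and \ref{emain} uses neither Theorem \ref{yuan} nor the regularity lemma. We do not compute $C(p)$. The general plan, including the removal of vertices of small degree, is the stability method of Simonovits \cite{S68}. The fact that a path inside one class of a complete multipartite graph creates a power of a path is from \cite{XKXZ,Y}, and edges in two different classes are exploited in \cite{Y}. When $k$ is linear in $n$, however, the vertices of a path need not have any common neighbor, and an error of order $k^2$ cannot be absorbed by a term of order $n$. The main new step is Lemma \ref{key}, a comparison with the exact value of $\ex(\cdot,P_\ell)$ whose error is proportional to the number of exceptional vertices.

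\section{Proofs of the main results}

Throughout, $p\ge2$ is fixed and $h=(\ell-2)/2$. Thus a graph is $P_\ell$-free if and only if all its paths have length at most $2h$.

\subsection{The constructions}

Call a graph \emph{standard} if its vertex set can be partitioned into $p-1$ independent sets and one set $W$ that induces a $P_\ell$-free graph. A standard graph on $n$ vertices has at most $f(n)$ edges, with equality exactly for the members of $\mathcal E_n$.

\begin{lemma}[\cite{Y}]\label{lower}
Standard graphs are $P_k^p$-free.
\end{lemma}

\begin{proof}
In a copy of $P_k^p$, any $p$ consecutive vertices include a vertex of $W$, and any $p+1$ consecutive vertices include two. So the vertices of the copy that lie in $W$ form a path, and there are at least $\ell$ of them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
We use a version of the construction in \cite{ABH} with unequal cliques. Let $r=n-k+1$, and join an independent set of size $r$ to the disjoint union of $K_{k-1-r}$ and $K_r$. This graph has $\binom{k-1}{2}+r^2$ edges. As above, the vertices of a squared path outside the independent set form a path, so they lie in one clique. Hence a squared path has at most $\max\{k-1,2r\}<k$ vertices.

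For $n=xk$ the graph has $(\frac12+(x-1)^2)k^2+O(k)$ edges, while the bound in Conjecture \ref{conj} is at most $\frac14(x+\frac13)^2k^2$. The difference of the two coefficients decreases on $[1,1.09]$ and exceeds $0.001$ at $1.09$.
\end{proof}

\subsection{A weighted form of the Erd\H os--Gallai theorem}

Balister, Bollob\'as, Riordan and Schelp \cite{BBRS} bounded the size of a graph in terms of the longest paths starting at its vertices. We need a variant with two ends, which follows from the classical longest path argument. We write $w(D)=\sum_{x\in D}w(x)$.

\begin{lemma}\label{peel}
Let $H$ be a graph and let $w:V(H)\to\mathbb R$. Suppose that every path of length $L\ge1$ with ends $x,x'$ satisfies $L\le w(x)+w(x')$. Then we can delete vertex sets one after another, until no edge is left, so that each deleted set $D$ has the following properties.
\begin{itemize}
\item[(a)] $D$ is a single vertex, or a component of the current graph in which every vertex is an end of a Hamilton path.
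\item[(b)] Deleting $D$ removes at most $w(D)$ edges, and at most $\ell|D|$ edges if $H$ is $P_\ell$-free.
\end{itemize}
In particular, $e(H)\le w(V(H))$ if $w\ge0$.
\end{lemma}

\begin{proof}
Let $v_0\dots v_L$, $L\ge1$, be a longest path in the current graph. It contains all neighbors of its ends. If $d(v_0)+d(v_L)\le L$, then one end $x$ has $d(x)\le w(x)$, and we delete $x$. Otherwise $v_0v_a$ and $v_{a-1}v_L$ are edges for some $a$. Then either $L=1$ or $D=\{v_0,\dots,v_L\}$ has a spanning cycle, and by maximality $D$ is a component. The ends of each edge of the cycle have total weight at least $L$, so $w(D)\ge L(L+1)/2\ge e(D)$. This is also true for $L=1$, and we delete $D$. In both cases each deleted vertex has degree at most $L$.
\end{proof}

Suppose that $H$ is $P_\ell$-free, $X\subseteq V(H)$, $L\ge0$, and every path with both ends outside $X$ has length at most $L$. Taking $w=L/2$ outside $X$ and $w=L/2+\ell$ on $X$, we get
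\begin{equation}\label{ends}
e(H)\le \tfrac12L|V(H)|+\ell|X|.
\end{equation}

\subsection{The rough structure of a counterexample}

Let $\kappa_r$ denote the number of $r$-cliques of a graph.

\begin{lemma}\label{weak}
A $P_k^p$-free graph $G$ on $n$ vertices satisfies $\kappa_{p+1}\le k\kappa_p$ and $e(G)\le(1-\frac1p)\frac{n^2}{2}+kn$.
\end{lemma}

\begin{proof}
Start with the family of all $(p+1)$-cliques. While some $p$-clique lies in at least one and at most $k$ members, discard these members. If any member survives, we can grow $P_k^p$ from it greedily. Hence $\kappa_{p+1}\le k\kappa_p$.

Write $e(G)=(1-\frac1x)\frac{n^2}2$; we may assume $x>p$. The inequality of Moon and Moser \cite{MM} states that $(r^2-1)\kappa_{r+1}/\kappa_r\ge r^2\kappa_r/\kappa_{r-1}-n$ whenever $r\ge2$ and $\kappa_r>0$. By induction, $\kappa_{r+1}/\kappa_r\ge\frac{(x-r)n}{(r+1)x}$ for $1\le r\le p$. The case $r=p$ gives $\frac1p-\frac1x\le\frac{(p+1)k}{pn}$, and the bound follows.
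\end{proof}

If $\ell=2$, then $k\le2p$ and $\mathcal E_n=\{T_p(n)\}$, and deleting the edge $v_pv_{p+1}$ makes $P_k^p$ $p$-colorable. Simonovits \cite{S68} proved that, for large $n$, $T_p(n)$ is the only extremal graph for a $(p+1)$-chromatic graph with such an edge. Only finitely many $k$ are involved, so this case is settled. From now on $\ell\ge3$, and therefore
\[
h\ge\tfrac12,\qquad \ell\le6h,\qquad \ell\le k\le(p+1)\ell .
\]

Suppose that Theorem \ref{main} or Theorem \ref{emain} is false. By Lemma \ref{lower} there is a sequence of triples $(k,n,G)$ with $n/k\to\infty$, in which $G$ is a $P_k^p$-free graph on $n$ vertices, $e(G)\ge f(n)$, and $G$ is not standard. We claim that we may also assume
\begin{equation}\label{mindeg}
\delta(G)\ge(1-1/p)n-3k.
\end{equation}
Adding a vertex to the smallest class of a member of $\mathcal E_{m-1}$ shows that $f(m)-f(m-1)\ge(1-\frac1p)(m-1)$. Hence $f(m)\ge(1-\frac1p)\binom m2$, and by Lemma \ref{weak} a $P_k^p$-free graph on $m$ vertices has at most $f(m)+2km$ edges. Now repeatedly delete a vertex of degree less than $(1-\frac1p)m-3k$, where $m$ is the current order. Each deletion increases the excess of the number of edges over $f(m)$ by at least $2k$. So the process stops with $m\ge n/2$. If any vertex was deleted, the final graph has more than $f(m)$ edges and is not standard. This proves the claim.

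We work with this sequence until we reach a contradiction. The symbols $o$ and $O$ refer to the sequence and are uniform over the vertices of $G$. Each assertion is meant for all but finitely many members. The parameters $\gamma,\eps,\zeta,\eta,\theta,\xi$ are positive rationals that do not vary along the sequence, and implied constants may depend on them. The number $k$ may be bounded or unbounded. Put
\[
N=n/p,\qquad \eta_0=1/(10p).
\]

\begin{lemma}\label{partition}
There is a partition $V_1,\dots,V_p$ of $V(G)$ with $|V_i|=N+O(k)$ and $e(V_i)=O(kn)$ for all $i$.
\end{lemma}

\begin{proof}
By Tur\'an's theorem $\kappa_p>0$. For a $p$-clique $Q=\{q_1,\dots,q_p\}$, let $W_0$ be the common neighborhood of $Q$ and let $W_i$ be that of $Q-q_i$. An edge in $W_i$ forms a $(p+1)$-clique with $Q-q_i$, so
\[
\sum_Q\Bigl(n|W_0|+\sum_{i=1}^pe(W_i)\Bigr)\le\Bigl(p+1+\binom{p+1}2\Bigr)n\kappa_{p+1}=O(kn)\kappa_p.
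\]
Choose $Q$ with $|W_0|=O(k)$ and $\sum_{i\ge1} e(W_i)=O(kn)$. The sets $W_i\setminus W_0$ are disjoint, and each has at least $N-O(k)$ vertices by \eqref{mindeg}. Add the remaining $O(k)$ vertices to one of them.
\end{proof}

Let $a_i(v)=|\Gamma(v)\cap V_i|/|V_i|$. By \eqref{mindeg}, every vertex $v$ satisfies
\begin{equation}\label{sum}
\sum_{i=1}^p(1-a_i(v))\le1+o(1).
\end{equation}
For $\eta\le\eta_0$ define
\begin{align*}
A_i(\eta)&=\{v:a_j(v)\ge1-\eta\text{ for all }j\ne i\},& B_i(\eta)&=\{v:a_i(v)<\eta\},\\
F(\eta)&=\{v:a_j(v)\ge1-\eta\text{ for all }j\},& U_i&=\{v\in V_i:a_i(v)\le\sqrt{k/n}\}.
\end{align*}
By \eqref{sum}, the sets $B_1(\eta),\dots,B_p(\eta)$ are disjoint and $U_i\subseteq B_i(\eta/2)\subseteq A_i(\eta)$. For $j\ne i$, a vertex of $B_i(\eta)$ has at most $(\eta+o(1))N$ non-neighbors in $V_j$, and a vertex of $U_i$ has $o(N)$.

Since $\sum_{v\in V_i}a_i(v)=O(k)$, all but $O(k)$ vertices of each $V_i$ lie in $B_i(\eta/2)$. It follows that $A_i(\eta)$ and $B_i(\eta)$ differ from $V_i$ in $O(k)$ vertices. Likewise $|V_i\setminus U_i|=o(N)$. So each vertex $v$ has $(a_i(v)+o(1))N$ neighbors in each of $A_i(\eta)$, $B_i(\eta)$ and $U_i$. We use these facts without further comment.

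\subsection{Building the power of a path}

Take a word of at least $k$ letters from $\{1,\dots,p\}$, and place distinct vertices of $G$ at some of its positions. Call two positions \emph{close} if their distance is between $1$ and $p$. Suppose that
\begin{itemize}
\item[(i)] vertices at close positions are adjacent;
\item[(ii)] close empty positions carry different letters;
\item[(iii)] for each empty position, with letter $j$ say, the vertices placed close to it have at least $\theta N$ common neighbors in $V_j$.
\end{itemize}
Then $P_k^p\subseteq G$. Indeed, we fill the empty positions among the first $k$ one by one, using a vertex of $U_j$ for the letter $j$. Among the $\theta N$ candidates, only $o(N)$ are outside $U_j$, or already used, or non-adjacent to one of the at most $2p$ vertices filled in at close positions.

Put $\varphi(2q)=(p+1)q+p-1$ and $\varphi(2q+1)=(p+1)q+p$. By the definition of $\ell$, we have $\varphi(m)\ge k$ for $m\ge\ell$.

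\begin{lemma}\label{one}
Fix $i$ and $\theta$. Let $v_1\dots v_m$ be a path in $G$. Suppose that, for every integer $r$, those of $v_{2r-1},v_{2r},v_{2r+1},v_{2r+2}$ that exist have at least $\theta N$ common neighbors in each $V_j$, $j\ne i$. Then $m<\ell$. In particular, $G[A_i(\eta_0)]$ is $P_\ell$-free and $|F(\eta_0)|\le h$.
\end{lemma}

\begin{proof}
Let the string $u$ list the letters other than $i$. Take the word $u\,ii\,u\,ii\,u\dots$ with $m$ letters $i$, ending with $u$ if $m$ is even and with $i$ if $m$ is odd. It has $\varphi(m)$ letters. Placing the path at the letters $i$ gives (i)--(iii), so $m<\ell$. For the last assertion, any $\lfloor h\rfloor+1$ vertices of $F(\eta_0)$ could be alternated with vertices of $U_i$ to form a path of length $2\lfloor h\rfloor+2>2h$ in $A_i(\eta_0)$.
\end{proof}

We say that a directed path $Q$ is \emph{linked} to a directed path $Q'$ if the last vertex of $Q$ is adjacent to the first three vertices of $Q'$, and the first vertex of $Q'$ is adjacent to the last three vertices of $Q$. For a path with two vertices, read ``both'' for ``three''.

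\begin{lemma}\label{link}
Let $i\ne j$. Let $Q_1,\dots,Q_r$ be disjoint paths of positive lengths $L_1,\dots,L_r$, lying alternately in $A_i(\eta_0)$ and $A_j(\eta_0)$, each linked to the next.
\begin{itemize}
\item[(a)] If $r\in\{2,3\}$, then $L_1+L_r\le2h$.
\item[(b)] If all lengths are $1$, or all lengths are $2$, then $r<k$.
\end{itemize}
\end{lemma}

\begin{proof}
We build a word, starting with a permutation of the $p$ letters. If the last $p$ letters are $u\,c\,u'$, where $c$ is a letter and $u,u'$ are strings, then a \emph{$c$-step} appends $c\,u$. The last $p$ letters become $u'c\,u$, again a permutation. The only close pair of equal letters created by the step consists of the last two occurrences of $c$. Two successive $c$-steps append $p+1$ letters and restore the order of the last $p$ letters.

For $a=1,\dots,r$ in turn, let $c\in\{i,j\}$ be the index belonging to $Q_a$. Place the first vertex of $Q_a$ at the last occurrence of $c$, perform $L_a$ $c$-steps, and place the other vertices of $Q_a$ at the new occurrences of $c$. No position is used twice provided that
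\begin{center}
$(*)$\quad for $1<a<r$, the steps of $Q_a$ append both $i$ and $j$.
\end{center}
This is automatic if $L_a\ge2$. If $L_a=1$, it holds when the other one of $i,j$ precedes $c$ among the last $p$ letters before the step.

Assume $(*)$. Close positions with equal letters hold consecutive vertices of one path. This gives (ii). It also gives (iii), because the at most $2p$ vertices close to an empty position with letter $c$ each miss at most $\eta_0|V_c|$ vertices of $V_c$.

For (i), consider the last $p$ positions after the steps of $Q_a$. They contain the last vertex of $Q_a$ and the first vertex of $Q_{a+1}$. The rest of $Q_a$ lies before these positions and the rest of $Q_{a+1}$ lies after them. Moreover, vertices two apart on one path are more than $p$ positions apart. So every close pair between $Q_a$ and $Q_{a+1}$ is among the pairs required by linking. Finally, the first vertices of the paths appear in order, and the first vertex of $Q_{a+2}$ is more than $p$ positions after the last vertex of $Q_a$. Thus (i) holds, and the word has fewer than $k$ letters.

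(b) Start with $j$ before $i$. If all lengths are $1$, each step reverses the order of these two letters, so $(*)$ holds. If all lengths are $2$, it holds anyway. Every step appends a letter, so $r<k$.

(a) Reversing the whole sequence if necessary, assume that $L_1$ is odd or that both $L_1$ and $L_r$ are even, and let $i$ be the index of $Q_1$. Start with $i$ last if $L_1$ is odd and with $i$ first otherwise. After the steps of $Q_1$ the letter $i$ comes first among the last $p$ letters, so $(*)$ holds. If $L_1$ is odd, the first step appends $p$ letters. Group the other steps of $Q_1$, and those of $Q_r$, into successive pairs; a leftover step of $Q_r$ appends at least one letter. In each parity case the word has at least $\varphi(L_1+L_r+1)$ letters. Hence $L_1+L_r+1<\ell$.
\end{proof}

\subsection{The exceptional vertices}

Fix $\gamma\le\eta_0/2$, and put
\[
A=A_1(\gamma/4),\qquad B_i=B_i(\gamma)\quad(2\le i\le p),\qquad S=V(G)\setminus(A\cup B_2\cup\dots\cup B_p).
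\]
These sets partition $V(G)$, and $|S|=O(k)$. For $s\in S$ let $a_s=a_1(s)$ and $b_s=\prod_{i\ge2}a_i(s)$. Then
\begin{equation}\label{range}
\gamma^{p-1}\le b_s\le1-\gamma/4,
\end{equation}
and $a_s\ge\gamma/5$ by \eqref{sum}. Let $M$ be the number of non-adjacent pairs between $A$ and $B_2\cup\dots\cup B_p$, and let $\rho=e(A)/(\ell N)$. The next lemma holds equally with any other index in the role of $1$.

\begin{lemma}\label{key}
We have
\begin{equation}\label{count}
\ex(|A|,P_\ell)\le e(A)+\sum_{i\ge2}e(B_i)-M+N\sum_{s\in S}\bigl(a_s+b_s-1+o(1)\bigr)
\end{equation}
and
\begin{equation}\label{star}
N\sum_{s\in S}\Bigl((1-b_s)\max\{1-a_s,\ \rho b_s\}-o(1)\Bigr)\le\sum_{i\ge2}e(B_i)-M.
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be the size of the complete $p$-partite graph with classes $A\cup S,B_2,\dots,B_p$. Then $K+\ex(|A|,P_\ell)\le f(n)\le e(G)$. A vertex $s\in S$ has $(a_s+o(1))N$ neighbors in its own class. It has at least $(1-b_s-o(1))N$ non-neighbors in the other classes, since $\sum_{i\ge2}(1-a_i(s))\ge1-b_s$. This proves \eqref{count}. The proof of \eqref{star} has three steps.

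\textbf{Step 1: extending paths through $S$.} Fix $\theta$. Call two vertices of $S$ \emph{compatible} if they have at least $\theta N$ common neighbors in each of $V_1,\dots,V_p$. Put $S_x=\Gamma(x)\cap S$ for $x\in U_1$, and $S_x=\emptyset$ for $x\in A\setminus U_1$. A \emph{chain} at $x$ is a possibly empty sequence $s_1,\dots,s_j$ of distinct vertices of $S_x$ in which consecutive terms are compatible. It yields a path $xs_1x_1\dots s_jx_j$, where $x_1,\dots,x_j\in U_1$ can be chosen to avoid any given $O(k)$ vertices.

Suppose that a path of length $L\ge1$ in $G[A]$ has ends $x,x'$, and that there are disjoint chains with $j$ and $j'$ terms at $x$ and $x'$. We claim that
\begin{equation}\label{chains}
L+2j+2j'\le2h.
\end{equation}
Extend the path at both ends, and consider one of the quadruples in Lemma \ref{one}. If it has at most one vertex of $S$, then it has at least $(\gamma-3\gamma/4)|V_i|$ common neighbors in $V_i$ for $i\ge2$. If it has two vertices of one chain, then these are compatible and its other vertices lie in $U_1$. It could meet both chains only if $L=1$ and it starts just before $x$. That does not happen, as $x$ has an odd position. So Lemma \ref{one} gives \eqref{chains}. In the same way, a single chain has at most $h$ terms.

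\textbf{Step 2: finding chains.} For $x\in A$ and $y=(y_2,\dots,y_p)\in V_2\times\dots\times V_p$, let $S(x,y)$ be the set of vertices of $S_x$ adjacent to all $y_i$. Let $I(x,y)$ be the number of incompatible pairs in $S(x,y)$. By Theorem \ref{path}, a graph with $u>\sqrt{2I}$ vertices and at most $I$ non-edges has a path with at least $u-2I/u\ge u-\sqrt{2I}$ vertices. So every $W\subseteq S(x,y)$ contains a chain at $x$ with at least $|W|-\sqrt{2I(x,y)}$ terms.

Choose $y$ uniformly at random and put $g(x)=\mathbb E\sqrt{2I(x,y)}$. If $x\in A$ is also uniform, a given incompatible pair lies in $S(x,y)$ with probability at most $2\theta$. By concavity,
\begin{equation}\label{error}
2\sum_{x\in A}g(x)\le2|A|\sqrt{2\theta}\,|S|\le3\sqrt\theta\,N|S|.
\end{equation}
Define
\[
\omega_1(x)=\sum_{s\in S_x}b_s-2g(x),\qquad \omega_2(x)=\sum_{s\in S_x}(2b_s-b_s^2)-2g(x).
\]
Each $s\in S_x$ lies in $S(x,y)$ with probability $b_s$, so the bound for a single chain gives $\omega_1(x)\le h$.

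For a path as in \eqref{chains}, take independent $y,y'$, and take chains in $S(x,y)$ and in $S(x',y')\setminus S(x,y)$. A vertex of $S_x\cap S_{x'}$ lies in the union of these sets with probability $2b_s-b_s^2$. A vertex in exactly one of $S_x,S_{x'}$ does so with probability $b_s\ge(2b_s-b_s^2)/2$. Taking expectations in \eqref{chains}, we obtain
\[
L\le(h-\omega_2(x))+(h-\omega_2(x')).
\]

\textbf{Step 3: counting the edges of $A$.} Apply Lemma \ref{peel} to $G[A]$ with $w=h-\omega_2$. Let $R$ be the set of deleted vertices, so that $|R|\ge\rho N$. Then delete the remaining isolated vertices one at a time. Put $\omega=\omega_2$ on $R$ and $\omega=\omega_1$ on $A\setminus R$. Now $A$ is partitioned into deleted sets $D$, each of which removes at most $h|D|-\omega(D)$ edges. Note that $\omega(x)\le|S_x|$.

Call $D$ \emph{large} if $|D|>h+1$, and \emph{small} otherwise. If some $s\in S$ had neighbors in two large sets, their Hamilton paths could be joined through $s$, contrary to Lemma \ref{one}. Each large set has fewer than $\ell$ vertices. So the sum of $\omega$ over all large sets is at most $\ell|S|$.

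List the vertices of the small sets in the order of deletion. Let $Z$ be the longest initial segment of this list whose size is divisible by $\ell-1$, and let $Z'$ be the union of the small sets contained in $Z$. A large set has no edges to later sets. Hence every edge of $G[A]$ that meets $Z$ has its earlier end in $Z$. The set $Z\setminus Z'$ is empty or lies in one small set that was deleted as a component, so each of its vertices has at most $h$ later neighbors. Therefore at most $h|Z|-\omega(Z')$ edges of $G[A]$ meet $Z$.

At most $2\ell$ vertices of small sets lie outside $Z'$, so $\omega(Z')\ge\omega(A)-3\ell|S|$. Theorem \ref{path} gives $\ex(|A|-|Z|,P_\ell)+h|Z|=\ex(|A|,P_\ell)$. As $G[A\setminus Z]$ is $P_\ell$-free,
\begin{equation}\label{exact}
e(A)\le\ex(|A|,P_\ell)-\omega(A)+3\ell|S|.
\end{equation}
Put $r_s=|\Gamma(s)\cap R|/N$. By \eqref{error},
\[
\omega(A)\ge N\sum_{s\in S}\bigl(a_sb_s+r_sb_s(1-b_s)-3\sqrt\theta-o(1)\bigr).
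\]
Together with \eqref{count} and \eqref{exact}, and since $\ell=o(N)$, this gives
\[
N\sum_{s\in S}\bigl((1-b_s)(1-a_s+r_sb_s)-3\sqrt\theta-o(1)\bigr)\le\sum_{i\ge2}e(B_i)-M.
\]
Finally, $1-a_s+r_s\ge\rho-o(1)$, so $1-a_s+r_sb_s\ge\max\{1-a_s,\rho b_s\}-o(1)$. Since $\theta$ was arbitrary, \eqref{star} follows.
\end{proof}

\subsection{The edges inside the classes}

By Lemma \ref{one} and Theorem \ref{path}, the ratios below are bounded. We pass to a subsequence along which the limits
\[
\alpha_i(\eta)=\lim\frac{e(A_i(\eta))}{hN},\qquad
\beta_i(\eta)=\lim\frac{e(B_i(\eta))}{hN},\qquad
\tau(\eta)=\lim\frac{|F(\eta)|}{h}
\]
exist for all $i$ and all positive rationals $\eta\le\eta_0/2$. They are nondecreasing in $\eta$. Let $\alpha_i,\beta_i,\tau$ be their limits as $\eta\to0$. Then $\beta_i\le\alpha_i$ and $\tau\le1$.

\begin{lemma}\label{twosides}
At most one of $\beta_1,\dots,\beta_p$ is positive.
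\end{lemma}

\begin{proof}
Suppose that $\beta_1,\beta_2>\beta>0$. Let $\gamma$ be small in terms of $\beta$ and $p$; in this proof the implied constants depend only on $p$. For $i=1,2$, the graph $H_i=G[B_i(\gamma)]$ has between $\beta hN$ and $(1+o(1))hN$ edges. Each of its vertices has at most $2\gamma N$ neighbors in $H_i$ and at most $2\gamma N$ non-neighbors in $H_{3-i}$.

Call a vertex of $H_i$ \emph{typical} if its degree in $H_i$ is at most $h/\sqrt\gamma$, and the $H_{3-i}$-degrees of its non-neighbors in $H_{3-i}$ sum to at most $\sqrt\gamma\,hN$. Over all vertices of $H_i$, these two quantities add up to $2e(H_i)$ and to at most $4\gamma Ne(H_{3-i})$, respectively. So at most $7\sqrt\gamma\,N$ vertices of $H_i$ are atypical, and they span at most $7\sqrt\gamma\,hN$ edges. Each of the following sets meets $O(\sqrt\gamma\,hN)$ edges of $H_i$:
\begin{itemize}
\item the non-neighbors of a typical vertex of $H_{3-i}$;
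\item the typical non-neighbors of any vertex of $H_{3-i}$;
\item any set of at most $3k$ vertices.
\end{itemize}

\textbf{Case 1.} The typical vertices of one graph, say $H_1$, span at least $\beta hN/4$ edges. Then we can greedily choose $k$ disjoint edges, each completely joined to the previous one, taking alternately an edge of $H_1$ with typical ends and an edge of $H_2$.

\textbf{Case 2.} Otherwise each $H_i$ has at least $\beta hN/2$ edges with exactly one typical end. We choose $k$ disjoint paths of length $2$ with typical ends, alternately in $H_1$ and $H_2$. After choosing $x_0x_1x_2$, delete from the other graph the used vertices, the non-neighbors of $x_2$, and the typical non-neighbors of $x_0$ and of $x_1$. At least $\beta hN/4>7\sqrt\gamma\,N$ edges with exactly one typical end remain. So some atypical vertex still has two typical neighbors. They form the next path, and $x_0x_1x_2$ is linked to it.

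Both cases contradict Lemma \ref{link}(b).
\end{proof}

\begin{lemma}\label{oneside}
After renumbering the classes, $e(A_1(\eta))\ge(1-o(1))hN$ for every fixed $\eta$.
\end{lemma}

\begin{proof}
We first show that some $\alpha_i$ is positive. Otherwise all $\alpha_i$ and $\beta_i$ vanish. Fix $\eps,\zeta\le\eta_0/2$. Let $W$ be the set of vertices in no $B_i(\eps)$, and let $W'$ be the set of vertices of $W$ in no $A_i(\zeta)$. Every $v\in W'$ has $a_i(v)<1-\zeta$ for at least two indices $i$. Apply \eqref{star} with $\gamma\le\min\{\eps,\zeta\}$ and with such an index in the role of $1$. Then $v\in S$ and $(1-a_v)(1-b_v)\ge\zeta^2$. Summing over the $p$ choices of the index,
\[
\zeta^2|W'|\le ph\sum_j\beta_j(\gamma)+o(h).
\]
As $\gamma$ is arbitrarily small, $|W'|=o(h)$. A vertex of $W\cap A_i(\zeta)$ has at least $(\eps-o(1))N$ neighbors in $U_i\subseteq A_i(\zeta)\setminus W$. So $\eps|W\setminus W'|\le h\sum_i\alpha_i(\zeta)+o(h)$. As $\zeta$ is arbitrarily small, $|W|=o(h)$. Thus
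\[
t_p(n)+(1-o(1))hN\le f(n)\le e(G)\le t_p(n)+\sum_ie(B_i(\eps))+o(hN).
\]
Hence $\sum_i\beta_i(\eps)\ge1$ for every $\eps$, a contradiction.

By Lemma \ref{twosides} and $\beta_i\le\alpha_i$, we can now number the classes so that $\alpha_1>0$ and $\beta_2=\dots=\beta_p=0$. Fix $\gamma\le\eps\le\eta_0/2$, put $\Lambda=\sum_{i\ge2}\beta_i(\gamma)$, and use the notation of Lemma \ref{key}. Since $\rho\ge\alpha_1/6-o(1)$, inequality \eqref{star} gives
\[
\sum_{s\in S}b_s(1-b_s)\le(6\Lambda/\alpha_1+o(1))h.
\]
If $b_s<1-\eps$, then $a_s+b_s-1\le b_s(1-b_s)/\eps$. If $b_s\ge1-\eps$, then $s\in A_1(\eps)\setminus A$, and $s$ has at least $(a_s+b_s-1-o(1))N$ neighbors in $A$. So \eqref{count} yields
\[
1\le\alpha_1(\eps)+\Lambda+\frac{6\Lambda}{\alpha_1\eps}.
\]
Letting $\gamma\to0$, we get $\alpha_1(\eps)\ge1$.
\end{proof}

The next lemma finds vertices of almost full degree when two disjoint paths cannot be long.

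\begin{lemma}\label{twopaths}
Fix $\eps\le\eta_0/2$ and $\xi\le\eps/4$. Let $H$ be an induced subgraph of $G[A_1(\eps)]$ with $(1+o(1))N$ vertices, and let $X\subseteq V(H)$ with $|X|\le\xi N$. Let $0\le j\le h$, where $j$ may vary along the sequence. Suppose that $e(H)\ge(j-\xi h)N$, and that any two disjoint paths of $H$ with all ends outside $X$ have total length at most $2j$ (paths of length $0$ included). Then $H$ contains at least $j-160\xi h/\eps$ vertices of $F(\eps)$.
\end{lemma}

\begin{proof}
Let $P=v_0\dots v_L$ be a longest path of $H$ with ends outside $X$, and let $L'$ be the largest length of such a path in $H-V(P)$. By \eqref{ends}, $L/2\ge j-7\xi h-o(h)$.

Let $Y=V(H)\setminus(X\cup V(P))$. For $x\in Y$ put $J(x)=\{a:xv_a\in E(H)\}$ and $c(x)=L-2|J(x)|$. By the choice of $P$, the set $J(x)$ lies in $\{1,\dots,L-1\}$ and has no two consecutive elements. So $c(x)\ge0$, and $c(x)=0$ forces $J(x)=\{1,3,\dots,L-1\}$.

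For distinct $x,x'\in Y$, at most one $a\in J(x)$ has $a+1\in J(x')$. Indeed, two such indices $a<b$ would give the longer path
\[
v_0\dots v_a\,x\,v_bv_{b-1}\dots v_{a+1}\,x'\,v_{b+1}\dots v_L.
\]
As $J(x)$ and $J(x)+1$ are disjoint subsets of $\{1,\dots,L\}$, it follows that $|J(x')\setminus J(x)|\le c(x)+1$. If $c(x)=c(x')=0$, then $J(x)=J(x')$. So for all $x,x'\in Y$,
\begin{equation}\label{diff}
|J(x')\setminus J(x)|\le2c(x)+2c(x').
\end{equation}

Let $\bar c$ be the average of $c$ on $Y$. Bound the edges of $H-V(P)$ by \eqref{ends}, and those inside $X\cup V(P)$ by Theorem \ref{path}. This gives
\[
(j-\xi h)N\le e(H)\le\tfrac12(L'+L-\bar c)N+7\xi hN+o(hN).
\]
Since $L+L'\le2j$, we have $\bar c\le17\xi h$. Let $q_a$ be the proportion of $Y$ adjacent to $v_a$. Then $\sum_aq_a=(L-\bar c)/2\ge j-16\xi h$. Averaging \eqref{diff} gives $\sum_aq_a(1-q_a)\le4\bar c\le68\xi h$. So the number of indices $a$ with $q_a\ge1-\eps/2$ is at least
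\[
\sum_aq_a-\frac2\eps\sum_aq_a(1-q_a)\ge j-\frac{160\xi h}{\eps}.
\]
For each of them $a_1(v_a)\ge(1-\eps/2)(1-\xi)-o(1)\ge1-\eps$, and hence $v_a\in F(\eps)$.
\end{proof}

\begin{lemma}\label{zeroone}
Either $\tau=0$ or $\tau=1$.
\end{lemma}

\begin{proof}
Suppose that $\tau>0$, and fix $\eps$ and $\xi$ as in Lemma \ref{twopaths}. Write $F(\xi/3)=\{z_1,\dots,z_t\}$, where $1\le t\le h$. Put $j=h-t$ and $H=G[A_1(\xi/3)\setminus F(\xi/3)]$. By Lemma \ref{oneside}, $e(H)\ge(j-\xi h)N$. Let $X$ consist of the vertices of $H$ that miss $z_1$ or $z_t$, so $|X|\le\xi N$.

Two disjoint paths of $H$ with ends outside $X$ can be joined through $z_1x_1z_2\dots x_{t-1}z_t$, with new vertices $x_a\in U_1$. This adds $2t$ edges, so by Lemma \ref{one} their total length is at most $2j$. Lemma \ref{twopaths} now gives $|F(\eps)|\ge t+j-160\xi h/\eps$. Letting $\xi\to0$, we get $\tau(\eps)=1$.
\end{proof}

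\subsection{The Tur\'an number and the extremal graphs for $P_k^p$}

\begin{proof}[Proof of Theorems \ref{main} and \ref{emain}]
We show that $G$ is standard, contrary to the choice of the sequence. By Lemma \ref{zeroone} there are two cases.

\textbf{Case 1.} $\tau=0$. Choose $\eps\le\eta_0/2$ with $\tau(\eps)<1/2$, and put $\xi=\eps/400$. Choose $\zeta\le\eta_0/2$ with $\tau(\zeta)<\xi/8$, and put $\gamma=\xi\zeta/400$. We use the notation of Lemma \ref{key}. For $i\ge2$ and $y\in B_i$, let $m(y)$ be the number of non-neighbors of $y$ in $A$. We claim that every path $Q$ in $G[B_i]$ of length $L\ge1$ with ends $y,y'$ satisfies
\begin{equation}\label{short}
L\le m(y)+m(y')-1.
\end{equation}

Suppose not. Then $m(y)+m(y')\le L\le2h$, and we may assume $m(y)\le L/2$. Let $X$ be the set of vertices of $A$ that miss one of the first three or last three vertices of $Q$. Then $|X|\le7\gamma N$. A path of positive length in $A\cap\Gamma(y)$ with ends outside $X$ is linked to $Q$, directed from $y$. By Lemma \ref{link}(a) its length is at most $2h-L$. We apply \eqref{ends} to $G[A\cap\Gamma(y)]$. Each of the $m(y)$ other vertices $v$ of $A$ has $a_1(v)<1-\zeta$ or lies in $F(\zeta)$. With Lemma \ref{oneside} we get
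\[
(1-o(1))h\le\frac{e(A)}N\le h-\frac L2+42\gamma h+(1-\zeta)\frac L2+\zeta|F(\zeta)|+o(h).
\]
Thus $L/2\le|F(\zeta)|+43\gamma h/\zeta\le\xi h/4$.

The graph $H=G[A\cap\Gamma(y)\cap\Gamma(y')]$ therefore omits at most $\xi h/2$ vertices of $A$, and $e(H)\ge(1-\xi)hN$. Two disjoint paths of $H$ with ends outside $X$ have total length at most $2h$. If both lengths are positive, this is Lemma \ref{link}(a) with $Q$ as the middle path; otherwise it holds because $H$ is $P_\ell$-free. Lemma \ref{twopaths} with $j=h$ gives $|F(\eps)|\ge0.6h$, contrary to the choice of $\eps$. This proves \eqref{short}.

Apply Lemma \ref{peel} to each $G[B_i]$ with $w(y)=\max\{m(y)-\frac12,0\}$. It shows that $\sum_{i\ge2}e(B_i)\le M$, with equality only if both sides are zero. So the right side of \eqref{star} is not positive. Every term on its left side is positive, by \eqref{range} and $\rho\ge1/6-o(1)$. Hence $S=\emptyset$ and $\sum_{i\ge2}e(B_i)=M=0$. Since $G[A]$ is $P_\ell$-free, $G$ is standard.

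\textbf{Case 2.} $\tau=1$. Put
\[
\gamma=\frac{\eta_0}{20p},\qquad F=F(\eta_0),\qquad F'=F(\gamma/2),\qquad t=|F|,\qquad j=h-t.
\]
Then $2j$ is a nonnegative integer, $j=o(h)$ and $|F'|=(1-o(1))h>j$. In this case let $B_i=B_i(\gamma)$ for all $1\le i\le p$, and let $S=V(G)\setminus(F\cup B_1\cup\dots\cup B_p)$. Each $G[B_i\cup F]$ is $P_\ell$-free by Lemma \ref{one}.

First, $|S|\le j$. Otherwise take $\lfloor j\rfloor+1$ vertices of $S$, follow each by its own vertex of $F'$, and then list the rest of $F$. Consecutive terms of this sequence have at least $\gamma|V_i|/2$ common neighbors in every $V_i$. Inserting vertices of $U_1$ between the terms and at both ends gives a path of length $2(t+\lfloor j\rfloor+1)>2h$, contrary to Lemma \ref{one}.

For $y\in B_i$ let $\mu(y)$ be the number of non-neighbors of $y$ in $F$, and put $\Phi_i=e(B_i)-\mu(B_i)$. Consider a path of length $L\ge1$ in $G[B_i]$ with ends $y,y'$. If one end has a neighbor in $F$, the path can be extended by $2t$ edges, alternating between $F$ and $U_i$. So in that case $L\le2j$. Otherwise $L\le2h=2j+\mu(y)+\mu(y')$. Lemma \ref{peel} with $w=j+\mu$ gives
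\begin{equation}\label{local}
e(W)-\mu(W)\le j|W|\qquad\text{for all }W\subseteq B_i.
\end{equation}

We claim that $\Phi_i\le9\gamma jN$. For $j=0$ this is \eqref{local}, so let $j\ge1/2$. Call $y\in B_i$ \emph{rich} if it has at least $h/2$ neighbors in $F$. A vertex that is not rich misses at least $h/3$ vertices of $F'$, so there are at most $2\gamma N$ such vertices in $B_i$. Take a maximal family of disjoint paths of positive length in $G[B_i]$ with rich ends.

The total length of this family is at most $2j$. Otherwise some at most $2j+1\le4j$ of its paths have total length more than $2j$. As $8j\le h/2$, we can assign distinct neighbors in $F$ to all their ends. Order $F$ as $z_1,\dots,z_t$ so that the two vertices assigned to each path are consecutive, and insert the path between them. Put new vertices of $U_i$ in the other gaps and at both ends. The result is a path of length more than $2t+2j=2h$ in $B_i\cup F$, which is impossible.

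So the family covers at most $4j$ vertices, and these meet at most $5\gamma jN$ edges of $G[B_i]$. After their deletion, each component has at most one rich vertex. The components that contain an edge therefore cover a set $W$ of at most $4\gamma N$ vertices. Now \eqref{local} proves the claim.

Let $G_0$ be the join of the complete graph on $F$ with the complete $p$-partite graph with classes $B_1\cup S,B_2,\dots,B_p$. A vertex of $S$ has degree at most $n-\eta_0N+o(N)$ in $G$. In $G_0$ it has degree $n-N+o(N)$, and $S$ is independent. Counting separately the edges that meet $S$, we get
\begin{equation}\label{upper}
e(G)-e(G_0)\le\sum_i\Phi_i+(1-\eta_0+o(1))|S|N\le(1-\eta_0/2)jN.
\end{equation}
The set $F\cup B_1\cup S$ has $m=(1+o(1))N$ vertices and spans $tm-t(t+1)/2$ edges of $G_0$. By Theorem \ref{path}, $\ex(m,P_\ell)\ge hm-h(h+1)/2-1/8$. Replacing this part of $G_0$ by an extremal graph for $P_\ell$ shows that
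\begin{equation}\label{below}
f(n)-e(G_0)\ge jm-\tfrac12j(h+t+1)-\tfrac18.
\end{equation}
If $j\ge1/2$, the right side is $(1-o(1))jN$, and \eqref{upper} contradicts $e(G)\ge f(n)$.

Hence $j=0$ and $S=\emptyset$. The left side of \eqref{below} is an integer, so $e(G_0)\le f(n)\le e(G)$. Thus equality holds in \eqref{upper}. It follows that $\Phi_i=0$ for all $i$, and that the sets $B_i$ are completely joined to each other.

Suppose that $B_i$ spans an edge, and let $W$ be the set of non-isolated vertices of $G[B_i]$. As $j=0$, the argument before \eqref{local} shows that no vertex of $W$ has a neighbor in $F$. So $e(W)=\mu(B_i)\ge h|W|$, and by Theorem \ref{path} there is a path of length $2h$ in $B_i$. By Lemma \ref{link}(a), this happens for at most one $i$. Adding $F$ to that class, or to any class if there is none, shows that $G$ is standard.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
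If $n<Ck$, all terms are $O(k^2)$. Otherwise $\ex(n,P_k^p)=f(n)$, and the choice $i=\lfloor n/p\rfloor$ gives the lower bound by Theorem \ref{path}. For $i=n/p+d$, the expression maximized in $f(n)$ is at most $(1-\frac1p)\frac{n^2}2-\frac{d^2}2+h(\frac np+d)$. Since $hd-d^2/2\le h^2/2$, the upper bound follows.
\end{proof}

\section{Open problems}

The range $k\le n<Ck$ remains open in general. For squares, let $c$ be the infimum of the numbers $x$ such that $\ex(n,P_k^2)=f(n)$ for all large $k$ and all $n\ge xk$. Theorem \ref{main} and Proposition \ref{small} show that $1.09\le c<\infty$.

\begin{problem}
Determine $c$. For large $k$ and $n\ge k$, is $\ex(n,P_k^2)$ always attained by a member of $\mathcal E_n$ or by the graph in the proof of Proposition \ref{small}?
\end{problem}

For $k=p+1$, Tur\'an's theorem gives $\ex(n,P_k^p)=f(n)$ for every $n$. So the dependence of our constant on $p$ may be only a feature of the proof.

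\begin{problem}
Does Theorem \ref{main} hold with a constant $C$ independent of $p$?
\end{problem}

\end{document}
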